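\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\lin}{\mathfrak{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\lse}{\hat{\phi}_{ls}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The exact order of the risk in univariate convex regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the squared error risk of the least
squares estimator (LSE) in univariate convex regression, for every convex
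function, every design and every sample size. The risk has the order of the
average, over the design points, of the squared local modulus of continuity of
the true function. The upper bound needs only two moments of the errors and
holds at each design point separately. The matching lower bound holds for every
nondegenerate i.i.d.\ error law with finite variance. For nearly equispaced
designs the risk is an explicit sum of reciprocal local bandwidths. It follows
that the worst risk over convex functions within a fixed root mean square
distance of the affine functions has order $(\log n/n)^{4/5}$, so this
logarithm cannot be removed. We also prove an oracle inequality with leading
constant one under model misspecification, which extends the known adaptive
bound from Gaussian errors to errors with finite variance.
\end{abstract}

\section{Introduction}
We study the estimation of a convex function $\phi_0$ on $[0,1]$ in the model
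\begin{equation}\label{model}
Y_i=\phi_0(x_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
with fixed design points $x_1<\dots<x_n$ and random errors $\xi_i$. Write $\C$
for the class of real-valued convex functions on $[0,1]$. The least squares
estimator (LSE) $\lse$, which goes back to \citet{Hil}, minimizes
$\sum_i(Y_i-\phi(x_i))^2$ over $\phi\in\C$. Its values at the design points are
unique, and we measure its accuracy by
\[
\ell^2(\phi,\psi):=\frac1n\sum_{i=1}^n(\phi(x_i)-\psi(x_i))^2 .
\]
We call the design \emph{regular} if the ratio of its largest to its smallest
spacing is at most a constant $\Lambda$. Regularity is assumed only where we
say so.

Let $\lin(\phi_0)$ be the $\ell$-distance from $\phi_0$ to the affine
functions, and let $\Ps_k$ be the class of convex functions with at most $k$
affine pieces. For regular designs and subgaussian errors, \citet{GS15} bounded
the risk $\E\ell^2(\lse,\phi_0)$ by a multiple of
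\begin{equation}\label{gs}
(\log en)^{5/4}\min\left[\Big(\frac{\sigma^2\sqrt R}{n}\Big)^{4/5},\
\inf_{k,\ \alpha\in\Ps_k}\Big(\ell^2(\phi_0,\alpha)+\frac{\sigma^2k^{5/4}}{n}\Big)\right],
\end{equation}
where $R=\max(1,\lin(\phi_0))$ and $n$ is large enough. For the first term they
needed only the factor $\log en$, and they conjectured that it is unnecessary.
Both terms have since been improved for Gaussian errors. \citet{CGS} lowered
$k^{5/4}$ to $k$, and \citet{Bel} proved, for every design, the bound
\begin{equation}\label{bellec}
\min_{k\le n}\ \inf_{\alpha\in\Ps_k}
\Big(\ell^2(\phi_0,\alpha)+\frac{C\sigma^2k}{n}\log\frac{en}{k}\Big).
\end{equation}
For equispaced designs, \citet{Cha16} obtained the rate $n^{-4/5}$ with no
logarithm, with $R$ replaced by the range of the nonaffine part of $\phi_0$.
\citet{Bel} also showed that other designs can slow this rate to $n^{-2/3}$.
The survey of \citet{GS18} leaves open whether \eqref{bellec} holds for
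non-Gaussian errors, and notes the absence of risk bounds under other $\ell_p$
losses. Heavy-tailed errors were studied for random designs by \citet{HW} and
\citet{KP}, and for a different estimator by \citet{BM}. Asymptotic results at a
fixed point are due to \citet{Mam}, \citet{GJW} and \citet{CW}, among others.

The bounds \eqref{gs} and \eqref{bellec} do not identify the risk at a given
$\phi_0$. For Gaussian errors, \citet{Cha14} characterized the risk of any
convexly constrained LSE through a localized Gaussian width, which then has to
be evaluated. For isotonic regression, signal-dependent upper bounds were given
by \citet{Zha}, and an explicit rate for each signal under Gaussian errors by
\citet{Sha}. We know of no such rate for convex regression. This paper provides
one. Its contributions are as follows.
\begin{enumerate}
\item We prove matching upper and lower bounds for the risk, valid for all
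$\phi_0$, all designs and all $n$, under a finite variance assumption
(Theorem~\ref{main}). They are expressed through the local modulus of
continuity that \citet{CL} proposed as a benchmark for pointwise estimation.
\item We show that the LSE attains this benchmark at every design point
(Theorem~\ref{point}). Cai and Low attained it with a specially constructed
estimator. Risk bounds under $\ell_p$ losses follow.
\item For regular designs we give an explicit formula for the risk
(Theorem~\ref{regular}) and find the optimal form of the first term in
\eqref{gs} (Theorem~\ref{rates}). The correct power of the logarithm is $4/5$.
Thus the conjecture of \citet{GS15} fails when $R$ is defined by $\lin$.
\item We prove an oracle inequality under misspecification
(Theorem~\ref{miss}). It implies \eqref{bellec} for independent errors with
finite variance, which answers the question of \citet{GS18}.
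\end{enumerate}
The proofs use no entropy bounds. Section~\ref{local} describes small balls of
convex functions, Sections~\ref{upper} and~\ref{lower} prove the upper and
lower bounds, and Section~\ref{missec} treats misspecification. Four auxiliary
lemmas are proved in Appendix~\ref{aux}.

\section{Risk Analysis of the LSE}\label{results}
Let $S(\phi_0,r):=\{\phi\in\C:\ell(\phi,\phi_0)\le r\}$. For $\sigma>0$ define
\begin{gather*}
\omega_i(\phi_0,\sigma):=\sup\big\{|\phi(x_i)-\phi_0(x_i)|:
\phi\in S(\phi_0,\sigma/\sqrt n)\big\},\\
\Omega(\phi_0,\sigma):=\sum_{i=1}^n\omega_i^2(\phi_0,\sigma).
\end{gather*}
We drop arguments that are clear from the context. Since $\C$ is convex,
\begin{equation}\label{scale}
\omega_i(\sigma)\le\omega_i(t\sigma)\le t\,\omega_i(\sigma)\qquad\text{for }t\ge1.
\end{equation}

We write $\|\cdot\|$ for the Euclidean norm and $\|Z\|_p=(\E|Z|^p)^{1/p}$. For
$p\ge2$, the errors are said to satisfy $\M_p(\sigma)$ if
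\[
\Big\|\max_{m\le n}\Big|\sum_{j\le m}a_j\xi_j\Big|\Big\|_p\le2\sigma\|a\|
\qquad\text{for all }a\in\R^n .
\]
By Doob's inequality, $\M_2(\sigma)$ holds for martingale differences with
$\E\xi_j^2\le\sigma^2$, in particular for independent centered errors with
variances at most $\sigma^2$. The letters $c,C$ denote positive constants that
may change from line to line, and $\asymp$ denotes equality up to such
constants. They are universal unless the design is assumed regular, in which
case they may depend on $\Lambda$.

Our main result is the following.
\begin{thm}\label{main}
Let $n$, the design and $\phi_0\in\C$ be arbitrary.
\begin{enumerate}
\item[(i)] If the errors satisfy $\M_2(\sigma)$, then
\[
\E\ell^2(\lse,\phi_0)\le C\,\frac{\Omega(\phi_0,\sigma)}{n}.
\]
\item[(ii)] If the errors are independent and centered, with
$\E\xi_j^2\le\sigma^2$ and $\E|\xi_j|\ge\kappa\sigma>0$ for all $j$, then also
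\[
\E\ell^2(\lse,\phi_0)\ge c\,\kappa^{12}\,\frac{\Omega(\phi_0,\sigma)}{n}.
\]
\end{enumerate}
\end{thm}

Part (i) is obtained by summing the pointwise bound \eqref{pointeq} below, with
$p=2$.
\begin{thm}\label{point}
Suppose the errors satisfy $\M_p(\sigma)$. If $a\in\R^n$ has at most $k$
nonzero entries, then
\[
\Big\|\Big(\sum_ia_i(\lse-\phi_0)(x_i)\Big)_+\Big\|_p\le C\sqrt k
\sup_{\phi\in S(\phi_0,\sigma/\sqrt n)}\sum_ia_i(\phi-\phi_0)(x_i).
\]
In particular,
\begin{equation}\label{pointeq}
\|\lse(x_i)-\phi_0(x_i)\|_p\le C\,\omega_i(\phi_0,\sigma),\qquad i=1,\dots,n.
\end{equation}
\end{thm}

For regular designs the modulus can be read off from $\phi_0$. Put
$d_i:=\min(i,n+1-i)$. For $1\le h<d_i$, let $\Delta_i(h)$ be the height above
$\phi_0(x_i)$ of the chord of $\phi_0$ over $[x_{i-h},x_{i+h}]$, and put
$\Delta_i(0)=0$. Define the \emph{local bandwidth}
\[
h_i=h_i(\phi_0,\sigma):=\min\Big(\{d_i\}\cup
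\big\{1\le h<d_i:\Delta_i(h)\ge\sigma/\sqrt h\big\}\Big).
\]
\begin{thm}\label{regular}
For a regular design, $\omega_i\asymp\sigma/\sqrt{h_i}$. Hence, for errors as
in Theorem~\ref{main}(ii) and with constants depending also on $\kappa$,
\[
\E\ell^2(\lse,\phi_0)\asymp\frac{\sigma^2}{n}\sum_{i=1}^n\frac1{h_i}.
\]
If the errors are i.i.d.\ $N(0,\sigma^2)$, then
$\E(\lse(x_i)-\phi_0(x_i))^2\asymp\sigma^2/h_i$ for every $i$.
\end{thm}

The next theorem improves each of the two terms in \eqref{gs}.
\begin{thm}\label{rates}
Suppose the errors satisfy $\M_2(\sigma)$.
\begin{enumerate}
\item[(i)] For every design, the risk is at most \eqref{bellec}.
\item[(ii)] Let the design be regular, and let $R>0$ be such that
$m:=(nR^2/\sigma^2)^{1/5}$ lies in $[1,n]$. Then
\[
\sup_{\lin(\phi_0)\le R}\E\ell^2(\lse,\phi_0)\le C\left[\frac{\sigma^2\log en}{n}
+\Big(\frac{\sigma^2\sqrt R}{n}\log\frac{en}{m}\Big)^{4/5}\right].
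\]
For errors as in Theorem~\ref{main}(ii), the reverse inequality holds with
$c\kappa^{12}$ in place of $C$.
\item[(iii)] Let the design be regular, and suppose $\phi_0$ differs from an
affine function by at most $V$ at every design point. Then the risk is at most
$C[\sigma^2\log(en)/n+(\sigma^2\sqrt V/n)^{4/5}]$.
\end{enumerate}
\end{thm}

\begin{remark}[On the logarithmic factor]
For fixed $R$ and $\sigma$, the rate in part (ii) is $(\log n/n)^{4/5}$. This
is consistent with \citet{Cha16}, whose rate is extended to finite variance by
part (iii). The extremal functions in part (ii) depend on $n$ and have
unbounded range. They spread their squared norm evenly over about $\log n$
dyadic scales near an endpoint.
\end{remark}

\begin{remark}[Pointwise adaptation]
For Gaussian errors, Le Cam's two-point bound shows that every estimator of
$\phi(x_i)$ has mean squared error at least $c\,\omega_i^2(\phi_0,\sigma)$ at
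$\phi_0$ or at one other function in $S(\phi_0,\sigma/\sqrt n)$. In this sense
\eqref{pointeq} cannot be improved. Gaussian errors satisfy
$\M_p(C\sqrt p\,\sigma)$, so by \eqref{scale} the ratio
$(\lse(x_i)-\phi_0(x_i))/\omega_i$ is subgaussian with a universal constant. A
pointwise lower bound for the LSE at $\phi_0$ itself is proved here only for
regular designs and Gaussian errors.
\end{remark}

\begin{remark}[The role of $\kappa$]
We have not optimized the exponent $12$, but some dependence on $\kappa$ is
necessary. Let the errors be i.i.d., equal to $\pm\sigma/\sqrt\delta$ with
probability $\delta/2$ each and to zero otherwise. As $\delta\to0$ with $n$
fixed, only samples with a single large error contribute, and the risk tends to
a limit that does not depend on $\phi_0$. By Theorem~\ref{rates}(i) with
$\phi_0=0$, this limit is at most $C\sigma^2\log(en)/n$. But
$\Omega/n=\sigma^2$ when $\phi_0$ is a large multiple of $x^2$.
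\end{remark}

\section{Small Balls of Convex Functions}\label{local}
From now on we work with vectors. Let $K\subset\R^n$ be the closed convex cone
of vectors $(\phi(x_i))_{i\le n}$, $\phi\in\C$, and let $\Pi$ be the projection
onto $K$. Let $\mu\in K$ correspond to $\phi_0$, and put
\[
\hat\theta:=\Pi(\mu+\xi),\qquad e:=\hat\theta-\mu,\qquad
\B(r):=\{\theta\in K:\|\theta-\mu\|\le r\}.
\]
Thus $n\ell^2(\lse,\phi_0)=\|e\|^2$ and
$\omega_i(\sigma)=\sup_{\theta\in\B(\sigma)}|\theta_i-\mu_i|$. A \emph{block} is
a set of consecutive indices. The words convex, concave and affine always refer
to the dependence on $x_i$. For a block $J$, we write $\|\cdot\|_J$ for the norm
over $J$, and $P_J$ for the orthogonal projection onto the vectors that are
affine on $J$ and vanish elsewhere.

Call a block $J$ \emph{heavy} if $\|\theta-\mu\|_J>\sigma/2$ for some
$\theta\in\B(\sigma)$, and \emph{light} otherwise. Let $N(\sigma)$ be the
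largest number of disjoint heavy blocks. Adding a constant to $\mu$ shows that
$\{1,\dots,n\}$ is heavy, so $N(\sigma)\ge1$. The following theorem shows that
$N(\sigma)$ acts as the dimension of $\B(\sigma)$.

\begin{thm}\label{ball}
For every design and every $\mu\in K$,
\[
\tfrac14\sigma^2N(\sigma)\le\Omega(\sigma)\le240\,\sigma^2N(\sigma).
\]
Moreover, there are $D\ge N(\sigma)/5$ disjoint blocks $J_l$, unit vectors
$u_l=P_{J_l}u_l$, and vectors $v_l$ with $\mu+v_l\in\B(2\sigma)$ and
$\ip{u_l}{v_l}\ge\sigma/18$.
\end{thm}

\subsection{Proof of Theorem~\ref{ball}}\label{nodes}
The first inequality is immediate from the definition of a heavy block.

\subsubsection*{Nodes and gaps}
If $n\le3$, call every index a \emph{node}. Otherwise start with the nodes $1$
and $2$. After a node $q$ with $2\le q<n-1$, the next node is the smallest
$q'\le n-1$ for which $\{q+1,\dots,q'\}$ is heavy, or $n-1$ if there is none.
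The last node is $n$. Let $Q$ be the number of nodes. A \emph{gap} is a nonempty
block $G=\{q+1,\dots,q'-1\}$ between consecutive nodes. Gaps are light, so every
heavy block contains a node. All but at most four nodes end one of the disjoint
heavy blocks in the construction. Hence
\[
N(\sigma)\le Q\le N(\sigma)+4\le5N(\sigma).
\]

Fix a gap $G$. If $\tilde\theta\in K$ agrees outside $G$ with a member of
$\B(\sigma)$, then
\begin{equation}\label{free}
\|\tilde\theta-\mu\|\le2\sigma\qquad\text{and}\qquad\|\tilde\theta-\mu\|_G\le\sigma .
\end{equation}
Indeed, let $\rho=\|\tilde\theta-\mu\|$, and suppose $\rho>\sigma$, as otherwise
there is nothing to prove. Then $\mu+\sigma(\tilde\theta-\mu)/\rho\in\B(\sigma)$.
Since $G$ is light, $\|\tilde\theta-\mu\|_G\le\rho/2$, and so
$\rho\le\sigma+\rho/2$.

\subsubsection*{A majorant on each gap}
For $\theta\in K$, let $\bar\theta$ be its chord over $[x_q,x_{q'}]$. Let
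$A(\theta)$ be the slope of $\bar\theta$ minus the slope of $\theta$ on
$[x_{q-1},x_q]$. Let $A'(\theta)$ be the slope of $\theta$ on
$[x_{q'},x_{q'+1}]$ minus that of $\bar\theta$. These are linear functionals of
three coordinates each, and they are nonnegative on $K$. Put
\[
T_\theta(x):=\min\{A(\theta)(x-x_q),\,A'(\theta)(x_{q'}-x)\}.
\]
Then $\bar\theta-T_\theta$ is the maximum of the two lines extending the
segments of $\theta$ next to $[x_q,x_{q'}]$. Therefore
\begin{equation}\label{tent}
0\le\bar\theta-\theta\le T_\theta\qquad\text{on }G,
\end{equation}
and replacing $\theta$ on $G$ by $\bar\theta$ or by $\bar\theta-T_\theta$ gives
members $\theta^\uparrow$ and $\theta^\downarrow$ of $K$.

Let $A_*$ and $A'_*$ be the maxima of $A$ and $A'$ on $\B(\sigma)$. They are
positive, because we may add a small multiple of $x^2$ to $\mu$. Put
$T(x):=\min\{A_*(x-x_q),A'_*(x_{q'}-x)\}$. If $\vartheta\in\B(\sigma)$ is the
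average of a maximizer of $A$ and a maximizer of $A'$, then
\begin{equation}\label{directed}
T\le2T_\vartheta=2(\vartheta^\uparrow-\vartheta^\downarrow)\qquad\text{on }G.
\end{equation}
By \eqref{free}--\eqref{directed}, every $\theta\in\B(\sigma)$ satisfies
\begin{equation}\label{major}
|\theta-\mu|\le|\bar\theta-\bar\mu|+T\ \text{ on }G,\qquad
\|\bar\theta-\bar\mu\|_G\le2\sigma,\qquad\|T\|_G\le4\sigma .
\end{equation}
As $\bar\theta-\bar\mu$ is affine, we get
$\omega_i\le2\sigma\sqrt{(P_G)_{ii}}+T(x_i)$ for $i\in G$. The trace of $P_G$ is
at most $2$, so $\sum_{i\in G}\omega_i^2\le(2\sqrt2+4)^2\sigma^2\le47\sigma^2$.
At a node we use $\omega_i\le\sigma$. Thus
$\Omega(\sigma)\le48Q\sigma^2\le240\sigma^2N(\sigma)$.

\subsubsection*{The directions $u_l$}
Consider a heavy block $G\cup\{q'\}$ from the construction, where $G$ may be
empty. Suppose that $\|P_J(\theta-\mu)\|\le\epsilon:=\sigma/18$ for all its
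subblocks $J$ and all $\theta\in\B(2\sigma)$. For $\theta\in\B(\sigma)$ we then
have $|\theta_{q'}-\mu_{q'}|\le\epsilon$ and, by \eqref{free},
\[
\|\bar\theta-\bar\mu\|_G=\|P_G(\theta^\uparrow-\mu^\uparrow)\|\le2\epsilon .
\]
The gap splits into at most two blocks on which $T_\vartheta$ is affine. So
\eqref{directed} gives $\|T\|_G\le4\sqrt2\,\epsilon\le6\epsilon$ in the same
way. By \eqref{major}, $\|\theta-\mu\|_{G\cup\{q'\}}\le9\epsilon=\sigma/2$,
which contradicts heaviness.

Hence the block has a subblock $J$ with $\|P_Jv\|>\sigma/18$ for some $v$ with
$\mu+v\in\B(2\sigma)$. Take $u=P_Jv/\|P_Jv\|$. This gives at least $Q-4$
triples $(J,u,v)$. One triple is always available, with $J=\{1,\dots,n\}$ and
$v$ constant. Finally, $\max(Q-4,1)\ge Q/5\ge N(\sigma)/5$. \qed

\begin{remark}[Approximation by piecewise affine functions]
By \eqref{free}, the linear interpolant of $\phi_0$ at the nodes belongs to
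$\Ps_Q$ and lies within $\ell^2$-distance $Q\sigma^2/n$ of $\phi_0$. So, for
errors as in Theorem~\ref{main}(ii), the risk at every $\phi_0$ is at least
$c\kappa^{12}\inf_{k,\,\alpha\in\Ps_k}(\ell^2(\phi_0,\alpha)+\sigma^2k/n)$. The
bound \eqref{bellec} thus never loses more than a logarithmic factor.
\end{remark}

\subsection{Piecewise affine centers}
\begin{lemma}\label{pieces}
For every design, if $\alpha\in\Ps_k$ and $k\le n$, then
$\Omega(\alpha,\sigma)\le C\sigma^2k\log(en/k)$.
\end{lemma}
\begin{proof}
On a block where $\alpha$ is affine, the difference between a convex function
and $\alpha$ is convex. By Jensen's inequality it therefore suffices to prove
$\Omega(0,\sigma)\le C\sigma^2\log en$ for all designs and all $n$.

Fix $0<t\le\sigma$ and put $s=\lceil16\sigma^2/t^2\rceil$. Suppose that
$2s<i\le n-2s$ and that $|g_i|>t$ for some $g\in K$ with $\|g\|\le\sigma$. Any
$s$ consecutive indices include one with $|g_j|\le t/4$. Choose such indices
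$j_1\in[1,s]$, $j_2\in[i-s,i)$ and $j_3\in(i,i+s]$. Since
$g_i\le\max(g_{j_2},g_{j_3})$, we have $g_i<-t$. Comparing slopes gives
\[
-\frac{t/2}{x_{j_2}-x_{j_1}}\le-\frac{3t/4}{x_i-x_{j_2}} .
\]
Hence $x_{i-s}-x_s\le x_{j_2}-x_{j_1}<x_i-x_{j_2}\le x_{n+1-s}-x_{i-s}$. In other
words, $x_{i-s}<z:=(x_s+x_{n+1-s})/2$. By symmetry $x_{i+s}>z$. At most $2s$
indices $i$ satisfy both inequalities, so
$\#\{i:\omega_i>t\}\le6s\le102\sigma^2/t^2$. The $j$th largest of the
$\omega_i^2$ is therefore at most $102\sigma^2/j$. Sum over $j$.
\end{proof}

\subsection{Regular designs}\label{regsec}
An affine change of the variable $x$ lets us assume that all spacings lie in
$[1,\Lambda]$.

\begin{lemma}\label{band}
For a regular design, $\omega_i\asymp\sigma/\sqrt{h_i}$. Moreover, there is a
vector $w$ with $\mu+w\in K$, $w_i=\sigma/\sqrt{h_i}$,
$0\le w\le C\sigma/\sqrt{h_i}$ and $\|w\|\le C\sigma$.
\end{lemma}
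\begin{proof}
Let $h=h_i-1$, so that $\Delta_i(h)\le C\sigma/\sqrt{h_i}$. Let $\bar\mu$ be the
chord of $\mu$ over $W=\{i-h,\dots,i+h\}$, and let $\theta\in\B(\sigma)$. By
Lemma~\ref{window}(a), the convex vector $\theta-\bar\mu$ has norm at most
$C\sigma$ on $W$. Lemma~\ref{window}(b) gives
$|\theta_i-\bar\mu_i|\le C\sigma/\sqrt{h_i}$. Hence
$\omega_i\le C\sigma/\sqrt{h_i}$.

If $h_i<d_i$, let $w$ be the chord of $\mu$ over $\{i-h_i,\dots,i+h_i\}$ minus
$\mu$ on that block, and zero elsewhere, multiplied by
$\sigma/(\sqrt{h_i}\,\Delta_i(h_i))\le1$. If $h_i=d_i$, assume by symmetry that
$d_i=i$, and let $w$ be a multiple of $(x_{2i}-x)_+$, where $x_{n+1}:=x_n+1$. In
both cases $w$ has the stated properties, by Lemma~\ref{window}(a) in the first
case. The lower bound on $\omega_i$ follows from \eqref{scale}.
\end{proof}

\begin{lemma}\label{worst}
For a regular design, with $m$ and $V$ as in Theorem~\ref{rates},
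\[
\sup_{\lin(\phi_0)\le R}\sum_i\frac1{h_i}\asymp\log en+m\Big(\log\frac{en}m\Big)^{4/5},
\qquad
\sum_i\frac1{h_i}\le C\Big[\log en+\Big(\frac{nV^2}{\sigma^2}\Big)^{1/5}\Big].
\]
\end{lemma}
\begin{proof}
Put $L=\log(en/m)$. For the upper bounds, symmetry lets us consider only
$i\le(n+1)/2$. For $H\ge16$ a power of two, let $S_H$ be the set of these
indices in $[H,2H)$, and let $\sigma\rho_H$ be the norm of $\mu$ over the
indices in $[H/4,4H]$.

By Lemma~\ref{window}(b), $|\mu_j|\le C\sigma\rho_HH^{-1/2}$ for $j$ within
distance $H/2$ of $S_H$. By convexity, the slopes of $\mu$ within distance $H/4$
of $S_H$ are at most $C\sigma\rho_HH^{-3/2}$ in absolute value. Let
$\gamma_j\ge0$ be the increase in slope at $x_j$. If $i\in S_H$ and
$h_i\le h\le H/4$, then
\[
\frac{\sigma}{\sqrt h}\le\Delta_i(h_i)\le\Lambda h\sum_{|j-i|<h}\gamma_j .
\]
Summing over such $i$ gives
$\#\{i\in S_H:h_i\le h\}\le C\rho_Hh^{5/2}H^{-3/2}$. This count is also at most
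$H$. Letting $h$ run through the powers of two, we obtain
\begin{equation}\label{shell}
\sum_{i\in S_H}\frac1{h_i}\le4+C\sum_h\min\Big\{\frac Hh,\
\rho_H\Big(\frac hH\Big)^{3/2}\Big\}\le4+C\rho_H^{2/5}.
\end{equation}

Subtracting an affine function from $\mu$ does not change the $h_i$. For the
second assertion we may thus assume $|\mu_j|\le V$. Then
$\rho_H\le2\sqrt H\,V/\sigma$, and we sum \eqref{shell} over $H\le n$. For the
first assertion we may assume $\|\mu\|^2\le nR^2=\sigma^2m^5$, so that
$\sum_H\rho_H^2\le5m^5$. The indices $i<32m$ contribute at most $32m$. The others
lie in at most $CL$ sets $S_H$, and over these H\"older's inequality gives
$\sum_H\rho_H^{2/5}\le CmL^{4/5}$.

We turn to the lower bound. Since $h_i\le d_i$, every $\mu$ has
$\sum_i1/h_i\ge c\log en$. Translate the design so that $x_1=m$, and take
\[
\mu_j=\beta x_j^{-1/2},\qquad\beta^2=\sigma^2m^5/(2L).
\]
As $\sum_j1/x_j\le1+\log(2n/m)\le2L$, we have $\lin(\phi_0)\le R$. The second
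derivative of $\beta x^{-1/2}$ shows that
$\Delta_i(h)\ge c\beta(m+i)^{-5/2}h^2$ for $h<d_i$. Consequently
$h_i\le C(m+i)L^{1/5}/m$, and
\[
\sum_i\frac1{h_i}\ge\frac{cm}{L^{1/5}}\sum_{i=1}^n\frac1{m+i}\ge cmL^{4/5}.\qedhere
\]
\end{proof}

Theorem~\ref{main} and Lemmas~\ref{band} and~\ref{worst} imply parts (ii) and
(iii) of Theorem~\ref{rates}, and all of Theorem~\ref{regular} except its last
assertion.

\section{Proofs of the Upper Bounds}\label{upper}
It will be convenient to divide an observation between two neighboring affine
pieces. To do this, identify $\theta\in\R^n$ with the function on $(0,n]$ that
equals $\theta_j$ on the \emph{cell} $(j-1,j]$. This is an isometry into
$L^2(0,n]$. Let $X$ be the function corresponding to $(x_1,\dots,x_n)$.

An \emph{interval} is a set $I=(s,t]\subset(0,n]$ with real endpoints $s<t$. A
function on $I$ is called convex, concave or affine if it is a function of $X$
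of that type. We write $\ip\cdot\cdot_I$ and $\|\cdot\|_I$ for the inner product
and norm of $L^2(I)$. The projections in $L^2(I)$ onto the affine and the convex
functions are denoted by $P_I$ and $\Pi_I$, and their values are extended by
zero outside $I$. For blocks this agrees with the earlier notation.

Condition $\M_p(\sigma)$ implies that
\begin{equation}\label{doob}
\Big\|\sup_I|\ip\xi f_I|\Big\|_p\le C\sigma\|f\|\qquad\text{for all }f\in L^2(0,n].
\end{equation}
To see this, assume $f\ge0$. Then $t\mapsto\int_0^t\xi f$ is monotone on each
cell, and the vector of integrals of $f$ over the cells has norm at most $\|f\|$.
For general $f$, treat $f_+$ and $f_-$ separately.

\subsection{The affine part of the error}
The key estimate says that, on any fixed interval, the affine part of the error
is as small as in linear regression. It plays the role of the Marshall
inequality of \citet{DRW}, but it is local and holds for every design.

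\begin{prop}\label{key}
Under $\M_p(\sigma)$, every nonrandom interval $J$ satisfies
$\big\|\,\|P_Je\|\,\big\|_p\le C\sigma$.
\end{prop}
\begin{proof}
Let $f\in L^2(0,n]$. By Lemma~\ref{split}, we can partition $(0,n]$ into
intervals $I$ on each of which $\hat\theta$ is affine and equals
$\Pi_I(\mu+\xi)$. On such an interval $-e$ is convex, and so is $g:=\Pi_If$. The
residual of a projection onto a cone has nonpositive inner product with every
member of the cone. Hence $\ip{f-g}{-e}_I\le0$ and $\ip{\xi-e}{g}_I\le0$, which
together give
\[
\ip ef_I\ge\ip eg_I\ge\ip\xi{\Pi_If}.
\]
Now apply Lemma~\ref{split} to $\Pi_If$ on each $I$. We obtain a random
partition of $(0,n]$ into intervals $\pi$ such that
\begin{equation}\label{sandwich}
\ip ef\ge\sum_\pi\ip\xi{P_\pi f}.
\end{equation}

Suppose that $f=P_Jf$ and $\|f\|=1$. The intervals $\pi$ disjoint from $J$
contribute nothing to \eqref{sandwich}. On those contained in $J$ we have
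$P_\pi f=f$, and their union is an interval. At most two intervals remain, and
each has one of the endpoints $\tau_1,\tau_2$ of $J$ in its closure $\bar\pi$.
The same reasoning applies to $-f$. Therefore
\[
|\ip ef|\le\sup_I|\ip\xi f_I|+\sum_{r=1}^2\ \sup_{\pi:\,\tau_r\in\bar\pi}|\ip\xi{P_\pi f}| .
\]
By \eqref{doob} and Lemma~\ref{maximal}, the right side has $L^p$ norm at most
$C\sigma$. Apply this to an orthonormal basis of the range of $P_J$, which has
dimension at most two.
\end{proof}

\subsection{Proof of Theorem~\ref{point}}
We compare $\hat\theta$ with the solution of a noiseless problem perturbed in
the direction $a$. Perturbation arguments for pointwise errors appear in
\citet{GJW} and, in a general framework, in \citet{Pen}.

Put $\omega:=\sup_{\theta\in\B(\sigma)}\ip a{\theta-\mu}$. Convexity of $K$ gives
\begin{equation}\label{hom}
\ip a{\theta-\mu}\le\omega\max(1,\|\theta-\mu\|/\sigma)\qquad\text{for all }\theta\in K.
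\end{equation}
This settles the case $\omega=0$. Otherwise let $\lambda=\sigma^2/\omega$,
$\nu=\Pi(\mu+\lambda a)$ and $v=\nu-\mu$. We have
$\ip{\lambda a-v}{\theta-\nu}\le0$ for all $\theta\in K$. Taking $\theta=\mu$
gives $\|v\|^2\le\lambda\ip av$. By \eqref{hom}, it follows that
$\|v\|\le\sigma$ and $\ip av\le\omega$. Taking $\theta=\hat\theta$ gives
\begin{equation}\label{compare}
\ip ae\le\omega+\frac{\omega}{\sigma^2}\ip v{e-v}.
\end{equation}

Apply Lemma~\ref{split} to the nonrandom vector $\mu+\lambda a$. On an interval
$J$ of the resulting partition on which $a$ vanishes, $\nu=\Pi_J\mu=\mu$. Thus
$v$ is supported on at most $2k$ intervals $J$ of the partition. On each of them
$\nu$ is affine, so $-v$ and $e-v=\hat\theta-\nu$ are convex.
Lemma~\ref{cheb} yields
\[
\ip v{e-v}_J\le\ip{P_Jv}{P_J(e-v)}\le\|v\|_J\|P_Je\| .
\]
Summing over these intervals gives $\ip v{e-v}\le\sigma W$, where
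$W^2:=\sum_J\|P_Je\|^2$. By \eqref{compare}, $\ip ae\le\omega(1+W/\sigma)$.
Proposition~\ref{key} and Minkowski's inequality in $L^{p/2}$ give
$\|W\|_p\le C\sqrt k\,\sigma$. This proves Theorem~\ref{point}, and with it
Theorem~\ref{main}(i). \qed

\subsection{The maximum of the least squares criterion}
The lower bound and the oracle inequality both use the convex function
\[
F(\eta):=\max_{w\in K-\mu}\Psi_\eta(w),\qquad\Psi_\eta(w):=2\ip\eta w-\|w\|^2 .
\]
The maximum is attained at $e(\eta):=\Pi(\mu+\eta)-\mu$, and $F(0)=0$.

\begin{prop}\label{Fup}
Let $0<s\le\sigma$, and let the random vector $\eta$ satisfy $\M_p(s)$. For every
integer $m\ge1$,
\[
\E F(\eta)\le CN(\sigma)\big(ms^2+m^{1/p-1/2}s\sigma\big).
\]
In particular, $\E F(\xi)\le C\Omega(\sigma)$ under $\M_2(\sigma)$.
\end{prop}
\begin{proof}
We use the nodes and gaps of Section~\ref{nodes} at level $\sigma$. Split each
gap into at most two \emph{parts} on which its function $T$ is affine. Split each
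part into $m$ intervals $I$ with $\|T\|_I\le4\sigma/\sqrt m$, as \eqref{major}
allows. Together with the cells of the nodes, these intervals partition $(0,n]$.
Let $P$ be the projection onto the functions that are affine on each member of
the partition. Its rank is at most $CmN(\sigma)$. Writing
$\theta=\Pi(\mu+\eta)$, we have
\[
F(\eta)\le\|P\eta\|^2+2\ip{\eta-P\eta}{\theta-\mu},
\]
and $\E\|P\eta\|^2\le CmN(\sigma)s^2$ by \eqref{doob}. The nodes contribute
nothing to the last inner product. On a gap $G$,
\[
\theta-\mu=(\bar\theta-\bar\mu)+(\bar\mu-\mu)-(\bar\theta-\theta),
\]
and the first term is orthogonal to $\eta-P\eta$. By \eqref{tent}, both
$g=\bar\mu-\mu$ and $g=\bar\theta-\theta$ are concave and satisfy $0\le g\le ZT$,
where
\[
Z:=\max\{1,\,A(\theta)/A_*,\,A'(\theta)/A'_*\}.
\]
Theorem~\ref{point}, applied to the functionals $A$ and $A'$, gives
$\|Z\|_2\le C$.

Write $g=\int_0^ZT\one\{g>tT\}\,dt$. On each part, the set $\{g>tT\}$ is an
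interval or is empty, because $g-tT$ is concave there. Since
$\ip{\eta-P\eta}T_I=0$ for each of our intervals $I$, only the at most four
intervals $I$ cut by this set contribute. Hence
\[
|\ip{\eta-P\eta}g_G|\le4Z\max_{I\subset G}U_I,\qquad
U_I:=\sup_{I'\subset I}|\ip\eta T_{I'}|+\|P_I\eta\|\,\|T\|_I .
\]
By \eqref{doob}, $\|U_I\|_p\le Cs\sigma/\sqrt m$. The maximum of these at most
$2m$ variables has $L^2$ norm at most $Cm^{1/p-1/2}s\sigma$. Apply the
Cauchy--Schwarz inequality and sum over the gaps. For the last assertion take
$s=\sigma$, $p=2$, $m=1$ and use Theorem~\ref{ball}.
\end{proof}

\section{Lower Bounds at Each Convex Function}\label{lower}
We first bound $\E F(\xi)$ from below and then convert this into a bound on the
risk. The perturbations $v_l$ of Theorem~\ref{ball} need not have disjoint
supports, and their sum need not preserve convexity. We get around this by using
them one at a time against a sparse artificial noise.

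\begin{prop}\label{Flow}
If the errors are independent and centered, and $\E|\xi_j|\ge\kappa\sigma$ for
all $j$ with $0<\kappa\le1$, then $\E F(\xi)\ge c\kappa^2\Omega(\sigma)$.
\end{prop}
\begin{proof}
Put $t=\kappa\sigma/8$ and $r=t/180$. Take $J_l,u_l,v_l$, $l\le D$, from
Theorem~\ref{ball} at level $r$. Let $s_1,\dots,s_D$ be independent, equal to
$\pm1$ with probability $\delta/2$ each and to zero otherwise. Here $\delta$ is a
small universal constant chosen below. Put $\eta_l:=t\sum_{j\le l}s_ju_j$.

\emph{Step 1: $\E F(\eta_D)\ge\delta Dr^2$.}
Each $\eta_l$ satisfies $\M_2(2t\sqrt\delta)$. Indeed, a partial sum of the
coordinates of $\eta_l$ with weights $a$ consists of complete blocks and at most
one incomplete block. Doob's inequality bounds the first contribution by
$2t\sqrt\delta\|a\|$ in $L^2$. The second is at most
$\max_jt|s_j|\,\|a\|_{J_j}$, whose $L^2$ norm is at most $t\sqrt\delta\|a\|$.

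Fix $l$. Write $\eta=\eta_{l-1}$, $u=u_l$, $v=v_l$, $w=e(\eta)$ and
$w'=e(\eta+v)$. Then $w$ and $w'-v$ are the errors of the LSE under the noise
$\eta$ when the truth is $\mu$ and $\mu+v$, respectively.
Proposition~\ref{key} gives
\[
\E\ip u{w'-w}\ge\ip uv-Ct\sqrt\delta\ge r/36,
\]
provided $\delta$ is small enough. Also, $w'$ maximizes
$\Psi_\eta+2\ip v\cdot$, and $\|w'-w\|\le\|v\|\le2r$. So
\[
\Psi_\eta(w')\ge\Psi_\eta(w)-2\ip v{w'-w}\ge F(\eta)-8r^2 .
\]
Using $w'$ as a candidate in $F(\eta+tu)$ and $w$ in $F(\eta-tu)$, we get
\[
\tfrac12\big(F(\eta+tu)+F(\eta-tu)\big)\ge F(\eta)-4r^2+t\ip u{w'-w}.
\]
The right side has expectation at least $\E F(\eta)+r^2$. Since $s_l$ is
independent of $\eta$, we obtain $\E F(\eta_l)\ge\E F(\eta_{l-1})+\delta r^2$.
Sum over $l$.

\emph{Step 2: $\E F(\xi)\ge\E F(\eta_D)$.}
Let $\varepsilon_j$ be independent uniform signs, independent of $\xi$.
Symmetrization, Jensen's inequality and Khintchine's inequality give
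\[
\E|\ip a\xi|\ge\tfrac12\E\Big|\sum_ja_j\varepsilon_j|\xi_j|\Big|
\ge\tfrac12\E\Big|\sum_ja_j\varepsilon_j\E|\xi_j|\Big|\ge\frac{\kappa\sigma}4\|a\|=2t\|a\| .
\]
Let $\xi^{(l)}=\xi\one_{J_l}$. The linear functional
$\ip a{\xi^{(l)}}\mapsto2t\ip a{u_l}$ thus has norm at most one on a subspace of
$L^1$. By the Hahn--Banach theorem there is a function $\chi$ of $\xi^{(l)}$ with
$|\chi|\le1$ and $\E[\chi\xi^{(l)}]=2tu_l$. Then $\chi_l:=(\chi-\E\chi)/2$
satisfies
\[
|\chi_l|\le1,\qquad\E\chi_l=0,\qquad\E[\chi_l\xi^{(l)}]=tu_l .
\]
Given $\xi$, draw the $s_l$ independently, with $s_l=\pm1$ with probability
$\delta(1\pm\chi_l)/2$ and $s_l=0$ otherwise. The pairs $(\xi^{(l)},s_l)$ are
independent, the $s_l$ have the law specified above, and
$\E[\xi^{(l)}\mid s_l]=ts_lu_l$. Hence $\E[\xi\mid s_1,\dots,s_D]=\eta_D$, and
Jensen's inequality proves Step 2.

Finally, Theorem~\ref{ball} and \eqref{scale} give
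$\delta Dr^2\ge c\,\Omega(r)\ge c\kappa^2\Omega(\sigma)$.
\end{proof}

Comparing the two bounds on $F$ gives a deterministic inequality.
\begin{lemma}\label{growth}
For $0<s\le\sigma$ we have $\Omega(s)\le C(s/\sigma)^{6/5}\Omega(\sigma)$.
\end{lemma}
\begin{proof}
Let $\eta$ have independent coordinates, uniform on $\{-s,s\}$. By Doob's and
Khintchine's inequalities, $\eta$ satisfies $\M_4(s)$. Apply
Proposition~\ref{Flow} at level $s$ with $\kappa=1$, and Proposition~\ref{Fup}
with $p=4$ and $m=\lceil(\sigma/s)^{4/5}\rceil$. This gives
\[
c\,\Omega(s)\le\E F(\eta)\le CN(\sigma)s^{6/5}\sigma^{4/5}.
\]
Now use $\sigma^2N(\sigma)\le4\Omega(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
For $0<\epsilon\le1$,
\[
\epsilon F(\xi)\le2\epsilon\ip\xi e\le F(\epsilon\xi)+\|e\|^2 .
\]
The vector $\epsilon\xi$ satisfies $\M_2(\epsilon\sigma)$. By
Proposition~\ref{Fup} and Lemma~\ref{growth},
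$\E F(\epsilon\xi)\le C\Omega(\epsilon\sigma)\le C\epsilon^{6/5}\Omega(\sigma)$.
Together with Proposition~\ref{Flow}, this yields
\[
\E\|e\|^2\ge\big(c\kappa^2\epsilon-C\epsilon^{6/5}\big)\Omega(\sigma).
\]
Take $\epsilon$ to be a small universal multiple of $\kappa^{10}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{regular}]
It remains to prove the pointwise lower bound for Gaussian errors. We use a
superefficiency argument of the kind found in \citet{CL}. Let $b\ge1$ be a
constant and put $h=h_i(\phi_0,b\sigma)$. Take $w$ from Lemma~\ref{band} at level
$b\sigma$. Define $\nu\in K$ by replacing $\mu+w$ with its chord on
$W=\{i-h+1,\dots,i+h-1\}$.

Then $\nu_i-\mu_i\ge b\sigma/\sqrt h$. On $W$, Lemma~\ref{window}(a) gives
\[
0\le\nu-\mu\le\max_jw_j+C\Delta_i(h-1)\le Cb\sigma/\sqrt h,
\]
and so $\|\nu-\mu\|\le Cb\sigma$. Since $\nu$ is affine on $W$, its bandwidth at
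$i$ at level $\sigma$ is at least $h$. By \eqref{pointeq} and Lemma~\ref{band},
$\E_\nu|\hat\theta_i-\nu_i|\le C\sigma/\sqrt h$, where $C$ does not depend on $b$.
Fix $b$ so large that the event $E=\{\hat\theta_i-\mu_i\ge\sigma/\sqrt h\}$ has
$\P_\nu(E)\ge1/2$. The Cauchy--Schwarz inequality for the likelihood ratio gives
\[
\P_\mu(E)\ge\P_\nu(E)^2\exp(-\|\nu-\mu\|^2/\sigma^2)\ge c .
\]
Finally, $\sigma/\sqrt h\ge c\,\omega_i(b\sigma)/b\ge c\,\omega_i(\sigma)/b$.
\end{proof}

\section{Model Misspecification}\label{missec}
Now suppose that $Y_i=f_0(x_i)+\xi_i$, where $f_0$ is an arbitrary function. A
\emph{convex projection} of $f_0$ is a minimizer of $\ell^2(\cdot,f_0)$ over
$\C$.

\begin{thm}\label{miss}
If the errors satisfy $\M_2(\sigma)$, then for every design
\[
\E\ell^2(\lse,f_0)\le\inf_{\phi\in\C}
\Big(\ell^2(\phi,f_0)+C\,\frac{\Omega(\phi,\sigma)}n\Big).
\]
If $\phi_0$ is a convex projection of $f_0$, then
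$\E\ell^2(\lse,\phi_0)\le C\Omega(\phi_0,\sigma)/n$.
\end{thm}
\begin{proof}
We start from the deterministic inequality used by \citet{Bel}. Let $f$ and
$\mu$ be the vectors of $f_0$ and of some $\phi\in\C$, and let
$\hat\theta=\Pi(f+\xi)$. Since $\ip{f+\xi-\hat\theta}{\mu-\hat\theta}\le0$,
\[
\|\hat\theta-f\|^2-\|\mu-f\|^2\le2\ip\xi{\hat\theta-\mu}-\|\hat\theta-\mu\|^2\le F(\xi).
\]
Take expectations and use Proposition~\ref{Fup}. If $\mu=\Pi f$, the left side
is at least $\|\hat\theta-\mu\|^2$, which gives the second assertion.
\end{proof}

Taking $\phi\in\Ps_k$ and using Lemma~\ref{pieces} proves
Theorem~\ref{rates}(i), even when the regression function is not convex.

\appendix
\section{Auxiliary Results}\label{aux}
The first three lemmas use the notation of Section~\ref{upper}. The first
restates the characterization of the LSE by doubly summed residuals
\citep{GJW}.

\begin{lemma}\label{split}
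Let $I$ be an interval, $f\in L^2(I)$ and $g=\Pi_If$. There is a finite partition
of $I$ into intervals $\pi$ such that $g=\Pi_\pi f=P_\pi f$ on each $\pi$. Each
cell meets at most two of these intervals.
\end{lemma}
\begin{proof}
Let $r=f-g$ on $I$ and $r=0$ elsewhere. Then $r$ is orthogonal to the affine
functions, and $\Gamma(z):=\int r\,(z-X)_+\le0$ for all $z$. Suppose the slope of
$g$ increases strictly at $x_j$, where the $j$th cell is neither the first nor
the last cell meeting $I$. Then $g-\epsilon(x_j-X)_+$ is convex for small
$\epsilon>0$, so $\Gamma(x_j)=0$. The one-sided derivatives of $\Gamma$ at this
maximum give
\[
\int_0^{j-1}r\ge0\ge\int_0^jr .
\]
Choose $t\in[j-1,j]$ with $\int_0^tr=0$. We also have
$\int_0^tr\,(x_j-X)=\Gamma(x_j)=0$. Thus $r$ is orthogonal to the affine functions
on $(0,t]$.

Cut $I$ at one such point $t$ for each such $j$. Each cell has at most one cut in
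its interior. On a resulting interval $\pi$, the function $g$ is affine and $r$ is
orthogonal to the affine functions. Hence $g=P_\pi f$ on $\pi$. If $z$ lies
between the extreme values of $X$ on $\pi$, then $(z-X)_+$ is affine to the left
of $\pi$ and zero to its right. So $\ip r{(z-X)_+}_\pi=\Gamma(z)\le0$. These
functions and the affine functions generate the cone of convex functions on
$\pi$. Therefore $g=\Pi_\pi f$ on $\pi$.
\end{proof}

The next lemma is a classical second-order version of Chebyshev's association
inequality.
\begin{lemma}\label{cheb}
If $f$ and $g$ are convex on $I$, then $\ip fg_I\ge\ip{P_If}{P_Ig}$.
\end{lemma}
\begin{proof}
The function $u=f-P_If$ is convex and orthogonal to the affine functions. We must
show $\ip ug_I\ge0$, and may assume $u\ne0$. Regard $u$ and $g$ as functions of
$x$, interpolated linearly between the design points. The set $\{u<0\}$ is a
nonempty interval, with endpoints $z_1<z_2$. Let $\bar g$ be the affine function
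that agrees with $g$ at $z_1$ and $z_2$. Then $u(g-\bar g)\ge0$ everywhere, and
$\ip ug_I=\ip u{g-\bar g}_I\ge0$.
\end{proof}

\begin{lemma}[Maximal inequality for local linear fits]\label{maximal}
Assume $\M_p(\sigma)$. For all nonrandom $\tau\in[0,n]$ and $f\in L^2(0,n]$,
\[
\Big\|\sup_{\pi:\,\tau\in\bar\pi}|\ip\xi{P_\pi f}|\Big\|_p\le C\sigma\|f\| .
\]
\end{lemma}
\begin{proof}
Throughout, $\pi$ ranges over the intervals whose closure contains $\tau$.

\emph{Step 1: a general bound.}
Suppose a nonrandom family $(g_\pi)$ satisfies
\begin{align}
\ip{g_\pi}{g_{\pi'}}&\le\min(\|g_\pi\|^2,\|g_{\pi'}\|^2),\label{gram}\\
\Big\|\sup_{\|g_\pi\|\le r}|\ip\xi{g_\pi}|\Big\|_p&\le C\sigma r\qquad\text{for all }r>0.\label{level}
\end{align}
We claim that
\begin{equation}\label{rankone}
\Big\|\sup_{g_\pi\ne0}\frac{|\ip\xi{g_\pi}\ip f{g_\pi}|}{\|g_\pi\|^2}\Big\|_p\le C\sigma\|f\| .
\end{equation}
For integers $t$, put
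\[
b_t:=2^{-t}\sup_{\|g_\pi\|\le2^t}|\ip f{g_\pi}|,\qquad
U_t:=2^{-t}\sup_{\|g_\pi\|\le2^t}|\ip\xi{g_\pi}| .
\]
For finitely many $t$, choose members $g_t$ of the family with $\|g_t\|\le2^t$,
and put $\beta_t=2^{-t}\ip f{g_t}$. Summing only over those $t$ for which
$\beta_t$ has a given sign, we get from \eqref{gram} that
\[
\sum_t\beta_t^2=\Big\langle f,\sum_t\beta_t2^{-t}g_t\Big\rangle
\le\|f\|\Big(\sum_{t,t'}\beta_t\beta_{t'}2^{-|t-t'|}\Big)^{1/2}
\le\|f\|\Big(3\sum_t\beta_t^2\Big)^{1/2}.
\]
Adding the two signs gives $\sum_tb_t^2\le6\|f\|^2$. The supremum in
\eqref{rankone} is at most $4\sup_tb_tU_t\le4(\sum_tb_t^2U_t^2)^{1/2}$. The claim
follows from \eqref{level} and Minkowski's inequality in $L^{p/2}$.

\emph{Step 2: the constant term.}
The family $g_\pi=\one_\pi$ satisfies \eqref{gram}. If $|\pi|\le r^2$, then
$\pi\subset[\tau-r^2,\tau+r^2]$, so \eqref{level} follows from \eqref{doob}.
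Thus, for every nonrandom $w\in L^2(0,n]$,
\begin{equation}\label{means}
\Big\|\sup_\pi\frac1{|\pi|}\Big|\int_\pi\xi\int_\pi w\Big|\Big\|_p\le C\sigma\|w\| .
\end{equation}

\emph{Step 3: the linear term.}
Let $X_\pi$ be the mean of $X$ on $\pi$, and now put $g_\pi=(X-X_\pi)\one_\pi$.
The projection $P_\pi$ is the sum of the projections onto $\one_\pi$ and $g_\pi$.
It therefore remains to check \eqref{gram} and \eqref{level} for this family.
Note that $\|g_\pi\|=\min_z\|X-z\|_\pi$ is nondecreasing in $\pi$ and continuous
in its endpoints.

Disjoint intervals satisfy \eqref{gram} trivially. If $I=\pi\cap\pi'$ is
nonempty, then
\[
\ip{g_\pi}{g_{\pi'}}=\|g_I\|^2+|I|(X_I-X_\pi)(X_I-X_{\pi'}).
\]
The last term vanishes when $\pi$ and $\pi'$ are nested. Otherwise $X_I$ lies
between $X_\pi$ and $X_{\pi'}$, because $X$ is monotone, and the term is
nonpositive. This proves \eqref{gram}.

For \eqref{level}, symmetry lets us consider only the intervals
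$\pi=(\tau-a,\tau+b]$ with $0\le a\le b$ and $\|g_\pi\|\le r$. Let $a_*\le b_*$ be
the suprema of $a$ and $b$ over these intervals. Put
\[
A=(\tau-a_*,\tau+a_*],\qquad B=(\tau,\tau+b_*],\qquad w=(X-X_B)\one_{A\cup B}.
\]
Monotonicity and continuity give $\|g_B\|\le r$ and, if $a_*>0$, also
$\|g_A\|\le r$. In that case the triangle inequality in $L^2(A\cap B)$ gives
$\sqrt{a_*}\,|X_A-X_B|\le2r$, so that $\|w\|_{A\setminus B}\le3r$. In all cases
$\|w\|\le4r$. Every interval $\pi$ under consideration lies in $A\cup B$, and
\[
\ip\xi{g_\pi}=\ip\xi w_\pi-\frac1{|\pi|}\int_\pi\xi\int_\pi w .
\]
Now \eqref{level} follows from \eqref{doob} and \eqref{means}.
\end{proof}

\begin{lemma}\label{window}
Let the design be regular, let $0\le h<d_i$, and let $W=\{i-h,\dots,i+h\}$.
\begin{enumerate}
\item[(a)] On $W$, the chord of $\mu$ over $W$ exceeds $\mu$ by at most
$C\Delta_i(h)$.
\item[(b)] If $g$ is convex on $W$, then $|g_i|\le C\|g\|_W/\sqrt{h+1}$.
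\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $h\ge1$. In (a), the difference is concave and nonnegative. The
distance from $x_i$ to either end of $[x_{i-h},x_{i+h}]$ is at least $1/(1+\Lambda)$
times the length of this interval. So the maximum of the difference is at most
$1+\Lambda$ times its value at $x_i$.

In (b), convexity implies that $g\ge g_i$ on one side of $i$ in $W$. This gives
$g_i\le\|g\|_W/\sqrt{h+1}$. Each of the ranges $[i,i+h/3]$ and $[i+2h/3,i+h]$
contains at least $h/3$ indices, and hence an index at which
$|g|\le\|g\|_W\sqrt{3/h}$. The line through the values of $g$ at these two indices
does not exceed $g_i$ at $x_i$. By regularity, its value there is at least
$-C\|g\|_W/\sqrt h$.
\end{proof}

\end{document}
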